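\documentclass[a4paper,10pt]{article}
\usepackage[a4paper, total={15cm, 23.7cm}]{geometry}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\def\cp{\mathrm{cap}\,}
\def\diam{\mathrm{diam}}
\def\dist{\mathrm{dist}}
\def\dv{\mathrm{div}}

\begin{document}
\title{On the product of capacity and torsional rigidity for convex sets in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that for all sufficiently large $d$ the ball does not maximise the product of torsional rigidity and Newtonian capacity among convex sets in $\R^d$ of given measure. This disproves a conjecture of van den Berg and Malchiodi. The ratio of the supremum to the value at the ball converges, as $d\to\infty$, to a limit in $(1,2]$. We also prove that the supremum is attained if $d=4$.
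\end{abstract}

\section{Introduction \label{sec1}}

Among all sets of given measure the ball has the largest torsional rigidity and the smallest Newtonian capacity, see \cite{PSZ}. These two classical inequalities compete in the product of the two quantities. This paper is about the maximisation of that product over convex sets.

Let $\Om\subset\R^d,\,d\ge3,$ be non-empty, open and bounded, with measure $|\Om|$ and perimeter $P(\Om)$. Writing $D$ for the Euclidean gradient, the torsional rigidity and the capacity are
\begin{align}
T(\Om)&=\sup\Big\{\int_\Om\big(2u-|Du|^2\big):u\in H_0^1(\Om)\Big\},\label{e1}\\
\cp(\overline\Om)&=\inf\Big\{\int_{\R^d}|Dv|^2:v\in C_c^\infty(\R^d),\ v=1\textup{ near }\overline\Om\Big\}.\label{e2}
\end{align}
The functional
\begin{equation*}
G(\Om)=\frac{T(\Om)\cp(\overline\Om)}{|\Om|^2}
\end{equation*}
is invariant under homotheties, and for the unit ball $G(B_1)=(d-2)/(d+2)$. It is unbounded if no geometric constraint is imposed. We let $\mathfrak K_d$ be the collection of non-empty, open, bounded, convex sets in $\R^d$, and consider
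\begin{equation}\label{e3}
\gamma_d=\sup\Big\{\frac{G(\Om)}{G(B_1)}:\Om\in\mathfrak K_d\Big\}.
\end{equation}

Van den Berg and Buttazzo \cite{vdBB} proved that $\gamma_d$ is finite, and that \eqref{e3} has a maximiser if $d=3$. Van den Berg and Malchiodi \cite{vdBM} proved that balls are the only maximisers among ellipsoids, and that $\gamma_d\le d^{2d}$. For $d\ge4$ they obtained a maximiser in a class of convex sets close to ellipsoids. They also stated the conjecture that
\begin{equation}\label{e4}
\gamma_d=1\quad\textup{for all }d\ge3.
\end{equation}
The upper bound has since been lowered to $d(d+2)/3$ for $d\ge4$ by van den Berg and Gavitone (Theorem 3(i) in \cite{vdBG}). Van den Berg \cite{vdB} showed that the ball is optimal if enough of the measure in the denominator of $G$ is replaced by perimeter, and listed the existence of a maximiser of \eqref{e3} for $d>3$ as an open problem. For the planar analogue with logarithmic capacity, Ziener \cite{Z} proved that a maximiser exists, and that the disc is optimal up to a factor of about $1.11$.

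Our main result is that \eqref{e4} fails in every sufficiently high dimension, by a margin which does not depend on the dimension. There are $c>0$ and $d_0$ such that
\begin{equation}\label{e5}
1+c\le\gamma_d\le\frac{2d}{d+1},\qquad d\ge d_0.
\end{equation}

Section \ref{sec2} contains the first counterexamples. Second-order expansions at the ball, in the manner of Fuglede \cite{F}, are known for the torsion \cite{BDV} and for the capacity \cite{DMM}. In the product the second-order terms almost cancel if $d$ is large. In Theorem \ref{the1} we bound $G$ from below to third order, with a remainder which is uniform in $d$. In Theorem \ref{the2} we find a convex perturbation of the ball for which the cubic term is positive and dominates.

Section \ref{sec3} deals with \eqref{e3} itself. In Theorem \ref{the3} we prove \eqref{e5} and the convergence of $(\gamma_d)$. The upper bound in \eqref{e5} holds for all $d\ge3$, and is a combination of two known inequalities. In Theorem \ref{the4} we show that the four shortest axes of the sets in a maximising sequence are comparable. For three axes this is Theorem 1 in \cite{vdBM}. The fourth gives a maximiser for $d=4$.

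Section \ref{sec4} shows that the ball remains non-optimal if a small power of the perimeter, independent of $d$, is put in the denominator (Theorem \ref{the5}).

We have not computed $c$ or $d_0$, and our proof would give a very large $d_0$. We do not decide whether $\gamma_d=1$ for small $d$, or whether a maximiser exists for $d\ge5$.

\medskip

We shall use the following standard facts. Torsion and capacity increase under inclusion, and are homogeneous of degrees $d+2$ and $d-2$. Hence $G$ is continuous on $\mathfrak K_d$ in the Hausdorff metric. In \eqref{e2} one may allow compactly supported $H^1$ functions. The supremum in \eqref{e1} is attained by the torsion function $u_\Om$, which solves $-\Delta u_\Om=1$ in $\Om$, is extended by $0$, and increases with $\Om$. If $\Om\in\mathfrak K_d$, comparison with a slab gives $u_\Om\le\frac12\diam(\Om)\dist(\cdot,\partial\Om)$. The maximum principle, applied to differences of translates of $u_\Om$, then shows that $u_\Om$ is Lipschitz on $\R^d$, with
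\begin{equation}\label{e6}
|Du_\Om|\le\tfrac12\diam(\Om).
\end{equation}
For equilibrium measures and potentials we refer to \cite{L}.

\section{Nearly spherical sets \label{sec2}}

In this section $d\ge4$, and
\begin{equation*}
R=d-2,\qquad\delta=2/R,\qquad S=\{y\in\R^d:|y|=R\}.
\end{equation*}
We write $\sigma$ for the area of $S$, $\E$ for the mean over $S$, and $\|\cdot\|_p$ for the corresponding $L^p$ norms. The operators $\nabla,\nabla^2,\dv,\Delta$ are those of the manifold $S$. The constants $C$, and those implied by $O(\cdot)$, are absolute. For $\theta\ge0$ let
\begin{equation}\label{e7}
\lambda(\theta)=\Big(\theta+\frac14\Big)^{1/2}-\frac12=\int_0^\infty(1-e^{-t\theta})\,\nu(dt),\qquad\nu(dt)=\frac{e^{-t/4}}{(4\pi t^3)^{1/2}}\,dt,
\end{equation}
and let $\Lambda=\lambda(-\Delta)$. This operator is self-adjoint and non-negative, it annihilates constants, and
\begin{equation}\label{e8}
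\Lambda^2+\Lambda=-\Delta.
\end{equation}
Let $F\in C^\infty(S)$. Since $\int t\,\nu(dt)=1$ and $\|F-e^{t\Delta}F\|_p\le t\|\Delta F\|_p$, we have
\begin{equation}\label{e9}
\|\Lambda F\|_p\le\|\Delta F\|_p,\qquad\|\Lambda^2F\|_p\le2\|\Delta F\|_p,\qquad1\le p\le\infty.
\end{equation}
Both $\lambda(\theta)$ and $\lambda(\theta)^2=\theta-\lambda(\theta)$ are $1$-Lipschitz. So by the spectral theorem
\begin{equation}\label{e10}
\|\Lambda^lF-\lambda(\theta)^lF\|_2\le\|\Delta F+\theta F\|_2,\qquad l=1,2,\quad\theta\ge0.
\end{equation}
For $h\in C^\infty(S)$ we define
\begin{equation*}
\Om_h=\{0\}\cup\{e^{t/R}y:y\in S,\ t<h(y)\},\qquad J(h)=\E\big[2h(\Lambda h)^2-h^2\Lambda^2h\big].
\end{equation*}

\begin{theorem}\label{the1}
If $h\in C^\infty(S)$, $\E h=0$, $|h|\le1$, and $\|h\|_4+\|\Delta h\|_4+\|\nabla h\|_\infty\le\eps\le1$, then
\begin{equation*}
\frac{G(\Om_h)}{G(B_1)}\ge1+J(h)-C\big(\eps^4+d^{-2}\big).
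\end{equation*}
\end{theorem}
\begin{proof}
By \eqref{e9}, $\|\Lambda h\|_4\le\eps$ and $J(h)=O(\eps^3)$. Since $G>0$, we may assume that $\eps$ and $\delta$ are less than a small absolute constant. Put
\begin{equation*}
V=\E e^h,\qquad Q=\E[h\Lambda h],\qquad A_1=\E\big[h\big((\Lambda h)^2-|\nabla h|^2\big)\big],\qquad A_2=\E[h^2\Lambda h].
\end{equation*}
Each of $V-1,Q,A_1,A_2$ is $O(\eps^2)$. By \eqref{e8} and integration by parts,
\begin{equation}\label{e11}
\E\big[(\Lambda h)^2-|\nabla h|^2\big]=-Q,\qquad2A_1+A_2=J(h).
\end{equation}
In the coordinates $x=e^{t/R}y$ the Euclidean metric is $e^{2t/R}(dt^2+|dy|^2)$. Hence
\begin{equation*}
dx=e^{(1+\delta)t}\,dt\,dy,\qquad|Du|^2dx=\big(u_t^2+|\nabla u|^2\big)e^t\,dt\,dy,
\end{equation*}
where $dy$ is surface measure on $S$. For $z\ge0$ let $w(z,\cdot)=e^{-z\Lambda}h$. This function is smooth on $[0,\infty)\times S$, each of its derivatives is bounded, and
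\begin{equation}\label{e12}
w_{zz}-w_z+\Delta w=0,\qquad w(0,\cdot)=h,\qquad w_z(0,\cdot)=-\Lambda h.
\end{equation}
For every $z$ we have $\E w=0$ and, by the spectral theorem,
\begin{equation}\label{e13}
\|w\|_2\le\eps,\qquad\|w_z\|_2\le\eps,\qquad\|\nabla w\|_2\le\eps.
\end{equation}
All integrals in $z$ below are over $(0,\infty)$. We use repeatedly that $\delta\eps^2\le\eps^4+\delta^2$.

\smallskip

(a) \emph{Measure.} Since $\E h=0$, we have $\E e^{(1+\delta)h}=V+O(\delta\eps^2)$. Therefore
\begin{equation}\label{e14}
\sigma^{-1}|\Om_h|=(1+\delta)^{-1}\E e^{(1+\delta)h}=V-\delta+O(\eps^4+\delta^2).
\end{equation}

(b) \emph{Torsion.} Let $u=w(h(y)-t,y)-t$. It vanishes on $\partial\Om_h$, it is smooth away from $0$, and $|x||Du|$ is bounded. So $u\in H_0^1(\Om_h)$. With $z=h-t$, \eqref{e1} gives
\begin{equation}\label{e15}
\sigma^{-1}T(\Om_h)\ge2\E\int(z+w-h)e^{(1+\delta)(h-z)}dz-\E\int\big((1+w_z)^2+|\nabla w+w_z\nabla h|^2\big)e^{h-z}dz.
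\end{equation}
We have
\begin{equation*}
2\E\int ze^{(1+\delta)(h-z)}dz=2(1+\delta)^{-2}\E e^{(1+\delta)h}=2V-4\delta+O(\eps^4+\delta^2).
\end{equation*}
Since $\E[w-h]=0$,
\begin{equation*}
2\E\int(w-h)e^{(1+\delta)(h-z)}dz=2\int\E\big[(w-h)(e^{(1+\delta)h}-1)\big]e^{-(1+\delta)z}dz.
\end{equation*}
For fixed $w$ and $h$, the derivative of the right-hand side in $\delta\in[0,1]$ is $O(\eps^2)$. Its value at $\delta=0$ is $2\E\int w_ze^{h-z}dz$, by integration by parts in $z$, and this cancels the term $2w_z$ in the last integral of \eqref{e15}. By \eqref{e13} the term $w_z^2|\nabla h|^2$ contributes $O(\eps^4)$. Hence
\begin{equation}\label{e16}
\sigma^{-1}T(\Om_h)\ge V-4\delta-\E\int\big(w_z^2+|\nabla w|^2+2w_z\nabla w\cdot\nabla h\big)e^{h-z}dz+O(\eps^4+\delta^2).
\end{equation}
From \eqref{e12} we get the Rellich-type identity
\begin{equation*}
\partial_z\big(e^{-z}(w_z^2-|\nabla w|^2)\big)=e^{-z}\big(w_z^2+|\nabla w|^2-2\dv(w_z\nabla w)\big).
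\end{equation*}
Multiplying by $e^h$ and integrating evaluates the integral in \eqref{e16}. Using also \eqref{e11}, we obtain
\begin{align}\label{e17}
\sigma^{-1}T(\Om_h)&\ge V-4\delta+\E\big[e^h\big((\Lambda h)^2-|\nabla h|^2\big)\big]+O(\eps^4+\delta^2)\nonumber\\
&=V-4\delta-Q+A_1+O(\eps^4+\delta^2).
\end{align}

(c) \emph{Capacity.} We test against a divergence-free field, as in Thomson's principle. Let $v$ be admissible in \eqref{e2} for $\Om_h$, and let $\phi(z,y)=v(e^{(h(y)+z)/R}y)$. Then $\phi(0,\cdot)=1$, and
\begin{equation*}
\sigma^{-1}\int_{\R^d}|Dv|^2=\E\int\big(\phi_z^2+|\nabla\phi-\phi_z\nabla h|^2\big)e^{h+z}dz.
\end{equation*}
Put $q=1+w-w_z$. By \eqref{e12}, $q_z=\Delta w$ and $\E q(0,\cdot)=1$. Integration by parts gives
\begin{equation*}
-1=\E\int\big(q\phi_z-\nabla w\cdot\nabla\phi\big)dz=\E\int\big((q-\nabla w\cdot\nabla h)\phi_z-\nabla w\cdot(\nabla\phi-\phi_z\nabla h)\big)dz.
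\end{equation*}
We apply the Cauchy-Schwarz inequality and take the infimum over $v$, to find
\begin{equation*}
\frac{\sigma}{\cp(\overline{\Om_h})}\le\E\int\big((q-\nabla w\cdot\nabla h)^2+|\nabla w|^2\big)e^{-h-z}dz.
\end{equation*}
By \eqref{e13} the term $(\nabla w\cdot\nabla h)^2$ contributes $O(\eps^4)$. The remaining terms are evaluated by integrating the identity
\begin{equation*}
-\partial_z\big(e^{-z}(q^2-|\nabla w|^2)\big)=e^{-z}\big(q^2+|\nabla w|^2-2\dv(q\nabla w)\big)
\end{equation*}
against $e^{-h}$. This yields
\begin{equation}\label{e18}
\frac{\sigma}{\cp(\overline{\Om_h})}\le\E\big[e^{-h}\big((1+h+\Lambda h)^2-|\nabla h|^2\big)\big]+O(\eps^4).
\end{equation}
Now
\begin{gather*}
e^{-h}(1+h)^2=2+2h-e^h+O(h^4),\\
2e^{-h}(1+h)=2-h^2+O(|h|^3),\qquad e^{-h}=1-h+O(h^2).
\end{gather*}
By \eqref{e11} and H\"older's inequality, the right-hand side of \eqref{e18} is $2-V-A_2-Q-A_1+O(\eps^4)$. Hence
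\begin{equation}\label{e19}
\sigma^{-1}\cp(\overline{\Om_h})\ge V+Q+A_1+A_2+O(\eps^4).
\end{equation}

When \eqref{e14}, \eqref{e17} and \eqref{e19} are combined, the terms $V-1$ and $Q$ cancel, and
\begin{equation*}
G(\Om_h)\ge1-2\delta+2A_1+A_2+O(\eps^4+\delta^2).
\end{equation*}
The theorem follows from \eqref{e11} and $G(B_1)=(1+2\delta)^{-1}$.
\end{proof}

We shall see that $\Om_h$ is convex if $\nabla^2h\le R^{-1}I$. This restricts only the largest eigenvalue of $\nabla^2h$. A perturbation with wavelength of order $1$ can therefore have size $d^{-1/2}$, provided it is spread over all coordinates. Then $J(h)$ may be of order $d^{-3/2}$, while the remainder in Theorem \ref{the1} is $O(d^{-2})$. We obtain a positive sign by coupling two frequencies.

\begin{theorem}\label{the2}
There is $c_1>0$ such that for every sufficiently large $d$ some $\Om\in\mathfrak K_d$ satisfies
\begin{equation*}
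G(\Om)\ge\big(1+c_1d^{-3/2}\big)G(B_1).
\end{equation*}
This set is symmetric in each coordinate hyperplane, its boundary is real analytic with positive principal curvatures, and $e^{-1/(d-2)}B_1\subset\Om\subset e^{1/(d-2)}B_1$.
\end{theorem}
\begin{proof}
Let $n=\lfloor d/2\rfloor$. For $j,k\in\{1,2\}$ and $1\le i\le n$ put
\begin{equation*}
X_{j,i}=\cos(jy_{2i-1})-\cos(jy_{2i}),\qquad Z_j=n^{-1/2}\sum_{i=1}^nX_{j,i},\qquad Y_{jk}=Z_jZ_k-\delta_{jk},
\end{equation*}
where $\delta_{jk}$ is the Kronecker symbol. All limits are for $d\to\infty$. For functions on $S$ we write $F\approx F'$ if $\|F-F'\|_p\to0$ for every $p<\infty$.

\smallskip

(a) \emph{Properties of $Z_j$.} For smooth functions $F,F'$ on $\R^d$ we have on $S$
\begin{align}
\nabla F\cdot\nabla F'&=DF\cdot DF'-R^{-2}(y\cdot DF)(y\cdot DF'),\label{e20}\\
\nabla^2F&=D^2F|_{y^\perp}-R^{-2}(y\cdot DF)I,\label{e21}\\
\Delta F&=\mathrm{tr}\,D^2F-R^{-2}D^2F(y,y)-(d-1)R^{-2}\,y\cdot DF.\label{e22}
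\end{align}
The matrix $D^2Z_j$ is diagonal, with entries bounded by $4n^{-1/2}$ and with trace $-j^2Z_j$. Also $|DZ_j|^2\le8$. Hence, pointwise on $S$,
\begin{equation}\label{e23}
|Z_j|\le Cd^{1/2},\qquad|\nabla Z_j|\le C,\qquad-Cd^{-1/2}I\le\nabla^2Z_j\le Cd^{-1/2}I.
\end{equation}

The coordinate $y_1$ has a density proportional to $(1-t^2/R^2)_+^{(d-3)/2}$, with maximum
\begin{equation*}
\frac{\Gamma(d/2)}{\pi^{1/2}R\,\Gamma((d-1)/2)}=O(d^{-1/2}).
\end{equation*}
The total variation of this density is twice its maximum. By rotation invariance and integration by parts, $|\E\cos(\xi\cdot y)|\le Cd^{-1/2}$ for $|\xi|\ge1$. So for integers $(l,l')\ne(0,0)$ the average $n^{-1}\sum_i\cos(ly_{2i-1}+l'y_{2i})$ has mean square $O(d^{-1/2})$. Being bounded by $1$, it is $\approx0$. Writing products of sines or cosines as sums, we find
\begin{equation}\label{e24}
\frac1n\sum_{i=1}^nX_{j,i}X_{k,i}\approx\delta_{jk},\qquad DZ_j\cdot DZ_k=\frac{jk}n\sum_{i=1}^{2n}\sin(jy_i)\sin(ky_i)\approx j^2\delta_{jk}.
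\end{equation}

Exchanging $y_{2i-1}$ and $y_{2i}$ is an isometry of $S$. It reverses the sign of the $i$-th summand of $Z_j$ and of $y\cdot DZ_j$, and fixes the other summands. The joint law of these sums is thus unchanged if the $i$-th summands are multiplied by a random sign, chosen independently for each $i$ and independently of $y$. The squares of the summands add up to at most $4$ for $Z_j$, and to at most $8R^2/n$ for $y\cdot DZ_j$. By Khintchine's inequality,
\begin{equation}\label{e25}
\|Z_j\|_p\le C_p,\qquad\|y\cdot DZ_j\|_p\le C_pd^{1/2},\qquad p<\infty,
\end{equation}
where $C_p$ depends on $p$ only. Moreover, $|X_{j,i}|\le2$ and \eqref{e24} show that the characteristic function of $(Z_1,Z_2)$ at $(\tau_1,\tau_2)$ is
\begin{equation*}
\E\prod_{i=1}^n\cos\big(n^{-1/2}(\tau_1X_{1,i}+\tau_2X_{2,i})\big)\longrightarrow e^{-(\tau_1^2+\tau_2^2)/2}.
\end{equation*}
So $(Z_1,Z_2)$ converges in law to a pair $(N_1,N_2)$ of independent standard Gaussians. By \eqref{e25}, the means of continuous functions of polynomial growth converge too.

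By \eqref{e20}, \eqref{e22}, \eqref{e24} and \eqref{e25} we have $\Delta Z_j\approx-j^2Z_j$ and $\nabla Z_j\cdot\nabla Z_k\approx j^2\delta_{jk}$. The product rule then gives $\Delta Y_{jk}\approx-(j^2+k^2)Y_{jk}$. Put $\lambda_j=\lambda(j^2)$ and $\lambda_{jk}=\lambda(j^2+k^2)$. By \eqref{e10},
\begin{equation}\label{e26}
\|\Lambda^lZ_j-\lambda_j^lZ_j\|_2\to0,\qquad\|\Lambda^lY_{jk}-\lambda_{jk}^lY_{jk}\|_2\to0,\qquad l=1,2.
\end{equation}

(b) \emph{The cubic term.} Let $a_1=1/\lambda_1$, $a_2=-1/\lambda_2$, $\Phi(t)=(1+t^2)^{1/2}$, and
\begin{equation*}
f=a_1Z_1+a_2Z_2,\qquad W=Z_1+Z_2,\qquad g=\Phi(W)-\E\Phi(W).
\end{equation*}
Exchanging all $n$ pairs of coordinates takes $f$ to $-f$. Hence $\E f=0$ and $J(f)=0$. We have $|\Phi'|\le1$, $0<\Phi''\le1$, and $\Delta g=\Phi'(W)\Delta W+\Phi''(W)|\nabla W|^2$. So by (a),
\begin{equation}\label{e27}
\|F\|_4+\|\Delta F\|_4+\|\nabla F\|_\infty\le C,\qquad F\in\{f,g\}.
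\end{equation}
By \eqref{e9}, \eqref{e27} and H\"older's inequality, uniformly in $d$,
\begin{equation}\label{e28}
J(f-sg)=-sJ_1+O(s^2),\qquad0<s\le1,
\end{equation}
where
\begin{equation*}
J_1=\E\big[2g(\Lambda f)^2+4f(\Lambda f)(\Lambda g)-2gf\Lambda^2f-f^2\Lambda^2g\big].
\end{equation*}
In $J_1$ we replace $\Lambda^lZ_j$ by $\lambda_j^lZ_j$. The error is $o(1)$, by \eqref{e26} and H\"older's inequality with exponents $2,4,4$. Since $g,\Lambda g,\Lambda^2g$ have mean $0$, we may next replace $Z_jZ_k$ by $Y_{jk}$. Finally we move the powers of $\Lambda$ from $g$ to $Y_{jk}$, and use \eqref{e26} again. After symmetrising in $j,k$, the result is
\begin{align}\label{e29}
J_1&=\sum_{j,k}a_ja_k\big(2\lambda_j\lambda_k+2(\lambda_j+\lambda_k)\lambda_{jk}-\lambda_j^2-\lambda_k^2-\lambda_{jk}^2\big)\E[gY_{jk}]+o(1)\nonumber\\
&=\sum_{j,k}a_ja_k\big(4\lambda_j\lambda_k-m_{jk}^2\big)\E[gY_{jk}]+o(1),
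\end{align}
where, by \eqref{e7},
\begin{equation*}
m_{jk}=\lambda_j+\lambda_k-\lambda_{jk}=\int_0^\infty(1-e^{-j^2t})(1-e^{-k^2t})\,\nu(dt).
\end{equation*}
The functions $1-e^{-t}$ and $1-e^{-4t}$ are linearly independent, so $m_{12}^2<m_{11}m_{22}$. By (a) and Gaussian integration by parts, for all $j,k$,
\begin{equation*}
\E[gY_{jk}]\to\mathbf E\big[\Phi(N_1+N_2)(N_jN_k-\delta_{jk})\big]=\mathbf E\,\Phi''(N_1+N_2)=:\beta>0,
\end{equation*}
where $\mathbf E$ is the Gaussian expectation. Since $a_1\lambda_1+a_2\lambda_2=0$, \eqref{e29} gives
\begin{equation*}
\lim J_1=-\beta\sum_{j,k}a_ja_km_{jk}^2=-\beta\bigg(\Big(\frac{m_{11}}{\lambda_1}-\frac{m_{22}}{\lambda_2}\Big)^2+\frac{2(m_{11}m_{22}-m_{12}^2)}{\lambda_1\lambda_2}\bigg)<0.
\end{equation*}
By \eqref{e28} we can fix absolute constants $s\in(0,1]$ and $c_0>0$ such that
\begin{equation}\label{e30}
J(f-sg)\ge c_0\quad\textup{for all large }d.
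\end{equation}

(c) \emph{Convexity.} Let $h=\eta d^{-1/2}(f-sg)$ with $\eta>0$. By \eqref{e23}, $|h|\le C\eta$. Since $\Phi''>0$, \eqref{e23} also gives
\begin{equation*}
\nabla^2h=\eta d^{-1/2}\big(\nabla^2f-s\Phi'(W)\nabla^2W-s\Phi''(W)\nabla W\otimes\nabla W\big)\le C\eta d^{-1}I.
\end{equation*}
We fix an absolute constant $\eta$ so small that $|h|\le1$ and $R\nabla^2h\le\frac12I$. We have $\Om_h=\{\psi<1\}$, where $\psi$ is positively homogeneous of degree $1$ and equals $e^{-h/R}$ on $S$. At $y\in S$ we have $(D^2\psi)y=0$ and, by \eqref{e21},
\begin{equation*}
D^2\psi|_{y^\perp}=R^{-2}e^{-h/R}\big(I-R\nabla^2h+\nabla h\otimes\nabla h\big)>0.
\end{equation*}
So $\Om_h$ is convex, and its boundary has positive principal curvatures. The function $h$ is real analytic, and even in each coordinate. By \eqref{e27}, Theorem \ref{the1} applies for large $d$ with $\eps=Cd^{-1/2}$. Together with \eqref{e30} it gives
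\begin{equation*}
\frac{G(\Om_h)}{G(B_1)}\ge1+c_0\eta^3d^{-3/2}-Cd^{-2}.
\end{equation*}
The theorem follows with $\Om=R^{-1}\Om_h$ and $c_1=c_0\eta^3/2$.
\end{proof}

\section{Measure constraint \label{sec3}}

The gain in Theorem \ref{the2} tends to $0$. We now show that a convex set in $\R^m$ can be transferred to any higher dimension at a total relative cost of order $m^{-2}$, which is less than that gain. The construction uses thin cones, which also appear in \cite{BBP} for a functional of torsion and perimeter.

\begin{theorem}\label{the3}
\begin{enumerate}
\item[\textup{(i)}] If $d\ge3$, then $\gamma_d\le2d/(d+1)$.
\item[\textup{(ii)}] The sequence $\big(1-\frac2{d(d-1)}\big)\gamma_d,\ d\ge3,$ is non-decreasing.
\item[\textup{(iii)}] There are $c>0$ and $d_0$ such that $\gamma_d\ge1+c$ for all $d\ge d_0$. The limit of $(\gamma_d)$ exists and lies in $(1,2]$.
\end{enumerate}
\end{theorem}
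\begin{proof}
(i) As is done for $d=2$ in \cite{Z}, we combine Makai's inequality with a bound for the capacity in terms of the perimeter. For $\Om\in\mathfrak K_d$,
\begin{equation}\label{e31}
\cp(\overline\Om)\le\frac{d-2}d\,\frac{P(\Om)^2}{|\Om|},\qquad T(\Om)\le\frac{2d^2}{(d+1)(d+2)}\,\frac{|\Om|^3}{P(\Om)^2}.
\end{equation}
The first inequality is contained in Theorem 2 of \cite{vdB}. The second was conjectured in \cite{BBP} and proved in \cite{AGS}; see also \cite{PP}. It can be recovered from the bound $T(\Om)\le\int_\Om\dist(x,\partial\Om)^2dx$ of \cite{PZ}, since by the Brunn-Minkowski inequality
\begin{equation*}
|\{x\in\Om:\dist(x,\partial\Om)>t\}|\le|\Om|\Big(1-\frac{tP(\Om)}{d|\Om|}\Big)_+^d.
\end{equation*}
The product of the two inequalities in \eqref{e31} gives (i).

(ii) For $\Om\in\mathfrak K_d$ put
\begin{equation*}
\widetilde G(\Om)=\frac{(d+1)(d+2)}{d(d-1)}\,G(\Om)=\Big(1-\frac2{d(d-1)}\Big)\frac{G(\Om)}{G(B_1)}.
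\end{equation*}
Let $m\ge3$, let $U\in\mathfrak K_m$ contain $0$, and let $\psi$ be its gauge function. For $d=m+k$, $k\ge1$ and $s>0$ define
\begin{equation}\label{e32}
U_{d,s}=\{(x,y)\in\R^m\times\R^k:\psi(x)+s|y|<1\}\in\mathfrak K_d.
\end{equation}
Its non-empty sections are $r(y)U$, where $r(y)=(1-s|y|)_+$. For integers $l\ge1$ let
\begin{equation*}
M_l=\int_{\R^k}r(y)^l\,dy=\omega_ks^{-k}\frac{k!\,l!}{(k+l)!},
\end{equation*}
where $\omega_k$ is the measure of the unit ball in $\R^k$. Then $|U_{d,s}|=M_m|U|$. Discarding the $y$-derivatives in \eqref{e2} gives $\cp(\overline{U_{d,s}})\ge M_{m-2}\,\cp(\overline U)$. By \eqref{e6} the function $r(y)^2u_U(x/r(y))$, extended by $0$, is Lipschitz and vanishes outside $U_{d,s}$. Inserting it in \eqref{e1} gives
\begin{equation*}
T(U_{d,s})\ge M_{m+2}\Big(T(U)-s^2\int_U(2u_U-x\cdot Du_U)^2dx\Big).
\end{equation*}
Since
\begin{equation*}
\frac{M_{m+2}M_{m-2}}{M_m^2}=\frac{(m+1)(m+2)}{m(m-1)}\cdot\frac{d(d-1)}{(d+1)(d+2)},
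\end{equation*}
we conclude that
\begin{equation}\label{e33}
\widetilde G(U_{d,s})\ge(1-C_Us^2)\widetilde G(U),
\end{equation}
where $C_U$ depends on $U$, but not on $d$ or $s$. Letting $s\downarrow0$ and taking the supremum over $U$ proves (ii).

(iii) For large $m$ we have $\big(1-\frac2{m(m-1)}\big)(1+c_1m^{-3/2})>1$. By Theorem \ref{the2} we can therefore fix $m$ and $U\in\mathfrak K_m$ with $\widetilde G(U)>1$. We then fix $s>0$ so small that the right-hand side of \eqref{e33} equals $1+c$ with $c>0$. It follows that
\begin{equation}\label{e34}
\frac{G(U_{d,s})}{G(B_1)}\ge\widetilde G(U_{d,s})\ge1+c,\qquad d\ge d_0:=m+1.
\end{equation}
The statement about the limit now follows from (i) and (ii).
\end{proof}

Since $G(B_1)\to1$, even the weaker inequality $T(\Om)\cp(\overline\Om)\le|\Om|^2$ fails for some convex sets when $d$ is large.

We turn to existence. By John's theorem, each $\Om\in\mathfrak K_d$ has a translate with $d^{-1}E\subset\Om\subset E$, where $d^{-1}E$ is the inscribed ellipsoid of largest measure, centred at $0$. Let $b_1(\Om)\ge\dots\ge b_d(\Om)$ be the semi-axes of $E$. Theorem 1 in \cite{vdBM} bounds $b_{d-2}(\Om)/b_d(\Om)$ by a constant depending on $d$ only, for the elements of a maximising sequence with $G(\Om)\ge G(B_1)$.

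\begin{theorem}\label{the4}
\begin{enumerate}
\item[\textup{(i)}] If $d\ge4$, and if $(\Om_n)$ is a maximising sequence for \eqref{e3} with $G(\Om_n)\ge G(B_1)$, then $\sup_nb_{d-3}(\Om_n)/b_d(\Om_n)<\infty$.
\item[\textup{(ii)}] If $d=4$, then \eqref{e3} has a maximiser.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $k=d-3$, and write points of $\R^d$ as $(x,y)\in\R^3\times\R^k$. Let $L\in\mathfrak K_d$ contain $0$. For $\eps>0$ let $\ft_\eps(L)$ and $\fc_\eps(L)$ be the quantities \eqref{e1} and \eqref{e2} for $L$, with $|D\cdot|^2$ replaced by $|D_x\cdot|^2+\eps^2|D_y\cdot|^2$. The stretched set $L^\eps=\{(x,y/\eps):(x,y)\in L\}$ satisfies
\begin{equation*}
G(L^\eps)=\ft_\eps(L)\fc_\eps(L)/|L|^2.
\end{equation*}
Let $\Pi$ be the projection of $L$ on $\R^k$. For $y\in\Pi$ let $L_y\subset\R^3$ be the section of $L$, let $\tau(y)=\dist(y,\partial\Pi)$, and let $\kappa(y)=\cp(\overline{L_y})$. We put $\kappa=0$ outside $\Pi$, and
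\begin{equation*}
\ft_0(L)=\int_\Pi T(L_y)\,dy,\qquad\fc_0(L)=\int_\Pi\kappa(y)\,dy.
\end{equation*}
Clearly $\ft_\eps\le\ft_0$. In steps (a)--(d) we show that finite stretching is strictly better than infinite stretching. In these steps $L$ is fixed, constants may depend on $L$, and $\eps\downarrow0$.

\smallskip

(a) We claim that
\begin{equation}\label{e35}
\limsup\fc_\eps\le\fc_0.
\end{equation}
Let $\eta>0$, and let $v(\cdot,y)$ be the equilibrium potential of the closure of the section of $(1+\eta)L$ at $y$, or $0$ if this section is empty. Then $v=1$ near $\overline L$, $0\le v\le\min\{1,C/|x|\}$, and $\int|D_xv|^2=(1+\eta)^{d-2}\fc_0$. Cutting $v$ off between $|x|=\rho$ and $|x|=2\rho$ raises the $L^2$ norm of $D_xv$ by at most $C\rho^{-1/2}$. Mollifying in $y$ on a small scale does not raise it. The resulting function has compact support, equals $1$ near $\overline L$, and has bounded $y$-derivatives. We use it as a test function for $\fc_\eps$, and let $\eps\downarrow0$, $\rho\to\infty$, $\eta\downarrow0$ in this order. This proves \eqref{e35}.

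\smallskip

(b) Let $\mu_y$ be the equilibrium measure of $\overline{L_y}$. Its mass and its energy $(2\pi)^{-3}\int|\hat\mu_y(\xi)|^2|\xi|^{-2}d\xi$ both equal $\kappa(y)$, and it is weakly continuous in $y\in\Pi$. Let $\mu=\mu_y(dx)\,dy$, and
\begin{equation*}
\mathcal E_\eps=(2\pi)^{-d}\int_{\R^k}\int_{\R^3}\frac{|\hat\mu(\xi,\zeta)|^2}{|\xi|^2+\eps^2|\zeta|^2}\,d\xi\,d\zeta,\qquad\eps\ge0.
\end{equation*}
Plancherel's theorem in $y$ gives $\mathcal E_0=\fc_0$. Every test function $v$ for $\fc_\eps$ has $\int v\,d\mu=\fc_0$. So $\fc_0^2\le\fc_\eps\mathcal E_\eps$ by the Cauchy-Schwarz inequality, and hence $\fc_\eps\ge2\fc_0-\mathcal E_\eps$. Replacing $\xi$ by $\eps\xi$ we get
\begin{equation*}
\fc_\eps-\fc_0\ge\mathcal E_0-\mathcal E_\eps=\frac{\eps}{(2\pi)^d}\int_{\R^k}\int_{\R^3}\frac{|\zeta|^2|\hat\mu(\eps\xi,\zeta)|^2}{|\xi|^2(|\xi|^2+|\zeta|^2)}\,d\xi\,d\zeta.
\end{equation*}
Since $\hat\mu$ is continuous and $\hat\mu(0,\zeta)=\hat\kappa(\zeta)$, Fatou's lemma yields
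\begin{equation}\label{e36}
\liminf\frac{\fc_\eps-\fc_0}\eps\ge\ell:=\frac{2\pi^2}{(2\pi)^d}\int_{\R^k}|\zeta||\hat\kappa(\zeta)|^2d\zeta\in(0,\infty].
\end{equation}

(c) We claim that
\begin{equation}\label{e37}
\ft_0-\ft_\eps\le C\int_\Pi|L_y|\min\{1,\eps^2/\tau(y)^2\}\,dy.
\end{equation}
For $y\in\Pi$ let $u(x,y)=u_{L_y}(x)$. By \eqref{e6}, $u+|D_xu|\le C$. Suppose that $|y'-y|=\theta\tau(y)$ with $0<\theta<1$. Then $y'=(1-\theta)y+\theta y''$ for some $(x'',y'')\in\overline L$, and by convexity $(1-\theta)L_y+\theta x''\subset L_{y'}$. Monotonicity and scaling of the torsion function give
\begin{equation*}
u\big((1-\theta)x+\theta x'',y'\big)\ge(1-\theta)^2u(x,y),\qquad x\in L_y.
\end{equation*}
Hence $u(x,y')\ge u(x,y)-C\theta$ for all $x$. Exchanging $y$ and $y'$, we see that $u$ is locally Lipschitz on $\R^3\times\Pi$, with $|D_yu|\le C/\tau$.

Let $\chi=\min\{1,(\tau/\eps-1)_+\}$. Then $\chi u\in H_0^1(L)$, $|D_y(\chi u)|\le C\min\{1/\eps,1/\tau\}$, and
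\begin{equation*}
\int_L\big(2\chi u-|D_x(\chi u)|^2\big)=\ft_0-\int_\Pi(1-\chi)^2T(L_y)\,dy.
\end{equation*}
As $T(L_y)\le C|L_y|$, and $\chi=1$ where $\tau\ge2\eps$, this proves \eqref{e37}.

\smallskip

(d) We now show that
\begin{equation}\label{e38}
\ft_0-\ft_\eps=o(\fc_\eps-\fc_0).
\end{equation}
Since $|\{y\in\Pi:\tau(y)<t\}|\le Ct$, \eqref{e37} gives $\ft_0-\ft_\eps\le C\eps$. If $\ell=\infty$, then \eqref{e38} follows from \eqref{e36}.

Suppose that $\ell<\infty$. Up to a constant factor, $\ell$ is the squared $H^{1/2}$ seminorm
\begin{equation*}
\int_{\R^k}\int_{\R^k}\frac{|\kappa(y)-\kappa(y')|^2}{|y-y'|^{k+1}}\,dy'\,dy.
\end{equation*}
For $y\in\Pi$ there is an open half-space at distance $\tau(y)$ from $y$ on which $\kappa$ vanishes. Restricting $y'$ to it shows that $\int_\Pi\kappa^2/\tau<\infty$. By the isocapacitary inequality in $\R^3$, $|L_y|\le C\kappa(y)^3\le C\kappa(y)^2$. So by \eqref{e37} and dominated convergence,
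\begin{equation*}
\frac{\ft_0-\ft_\eps}\eps\le C\int_\Pi\frac{\kappa^2}\tau\min\Big\{\frac\tau\eps,\frac\eps\tau\Big\}\,dy\longrightarrow0.
\end{equation*}
Since $\ell>0$, \eqref{e38} holds in this case too.

By \eqref{e35}, \eqref{e36} and \eqref{e38}, the difference $\ft_\eps\fc_\eps-\ft_0\fc_0=\ft_0(\fc_\eps-\fc_0)-(\ft_0-\ft_\eps)\fc_\eps$ is positive for small $\eps$. For such $\eps$,
\begin{equation}\label{e39}
\ft_0(L)\fc_0(L)/|L|^2<G(L^\eps)\le\gamma_dG(B_1).
\end{equation}

(e) Suppose that (i) is false. After scaling and passing to a subsequence, $b_d(\Om_n)=1$ and $\eps_n:=1/b_k(\Om_n)\to0$. We place the John ellipsoids at $0$, with the three shortest axes in the $x$-directions and the axis $b_i$ in the direction $y_i$, $1\le i\le k$. Let $L_n$ be the image of $\Om_n$ under $y_i\mapsto y_i/b_i(\Om_n)$. By Theorem 1 in \cite{vdBM} the sets $L_n$ are uniformly bounded, and they contain $d^{-1}B_1$. By Blaschke's selection theorem a subsequence converges to some $L\in\mathfrak K_d$ containing $0$. Thus for each $\eta\in(0,1)$ we eventually have $(1-\eta)L\subset L_n\subset(1+\eta)L$.

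In the new variables the Dirichlet integrand lies between $|D_x\cdot|^2$ and $|D_x\cdot|^2+\eps_n^2|D_y\cdot|^2$. By monotonicity and scaling, for large $n$,
\begin{equation*}
G(\Om_n)\le\frac{\ft_0(L_n)\fc_{\eps_n}(L_n)}{|L_n|^2}\le\Big(\frac{1+\eta}{1-\eta}\Big)^{2d}\,\frac{\ft_0(L)\fc_{\eps_n}(L)}{|L|^2}.
\end{equation*}
Letting $n\to\infty$ and then $\eta\downarrow0$, we get from \eqref{e35} that $\gamma_dG(B_1)\le\ft_0(L)\fc_0(L)/|L|^2$. This contradicts \eqref{e39}.

\smallskip

(ii) Choose a maximising sequence with $G(\Om_n)\ge G(B_1)$, with $b_4(\Om_n)=1$, and with John ellipsoids centred at $0$. By (i) its elements are uniformly bounded, and they contain $\frac14B_1$. A subsequence converges to a set in $\mathfrak K_4$, which is a maximiser by continuity of $G$.
\end{proof}

\section{Perimeter and measure constraints \label{sec4}}

For $0\le\alpha\le2$ the functional
\begin{equation*}
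G_\alpha(\Om)=\frac{T(\Om)\cp(\overline\Om)}{|\Om|^\alpha P(\Om)^{d(2-\alpha)/(d-1)}}
\end{equation*}
was introduced in \cite{vdBM}. By Theorem 6 there, the ball maximises $G_\alpha$ among ellipsoids, and $G_\alpha$ has a maximiser in $\mathfrak K_d$ if $\alpha<2$. In \cite{vdB} the ball was shown to be a maximiser in $\mathfrak K_d$ for $\alpha\le2/d$, and it was suggested that this holds for all $\alpha\le2$. The sets \eqref{e32} rule this out on an interval which does not depend on $d$.

\begin{theorem}\label{the5}
Let $c$ and $d_0$ be as in \eqref{e34}. There is $\alpha_0\in(0,2)$ such that for all $d\ge d_0$ and $\alpha_0\le\alpha\le2$,
\begin{equation}\label{e40}
1+\frac c2\le\sup\Big\{\frac{G_\alpha(\Om)}{G_\alpha(B_1)}:\Om\in\mathfrak K_d\Big\}\le\frac{2d}{d+1}.
\end{equation}
If moreover $\alpha<2$, then the supremum is attained, and no maximiser is an ellipsoid.
\end{theorem}
\begin{proof}
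We have
\begin{equation*}
\frac{G_\alpha(\Om)}{G_\alpha(B_1)}=\frac{G(\Om)}{G(B_1)}\,\mathcal I(\Om)^{-d(2-\alpha)/(d-1)},\qquad\mathcal I(\Om)=\frac{P(\Om)}{d\omega_d^{1/d}|\Om|^{(d-1)/d}}.
\end{equation*}
The upper bound follows from Theorem \ref{the3}(i) and the isoperimetric inequality $\mathcal I\ge1$.

For the lower bound take $\Om=U_{d,s}$ as in \eqref{e34}. Suppose that $U$ lies between the balls with centre $0$ and radii $r_1\le r_2$. Then $\Om$ lies between the balls with centre $0$ and radii $\rho_1=(r_1^{-1}+s)^{-1}$ and $\rho_2=r_2+s^{-1}$, and these radii do not depend on $d$. The divergence theorem gives $d|\Om|\ge\rho_1P(\Om)$. Together with $|\Om|\le\omega_d\rho_2^d$ this shows that $\mathcal I(\Om)\le\rho_2/\rho_1$. Hence
\begin{equation*}
\frac{G_\alpha(\Om)}{G_\alpha(B_1)}\ge(1+c)\Big(\frac{\rho_1}{\rho_2}\Big)^{2(2-\alpha)},
\end{equation*}
which is at least $1+c/2$ for $\alpha$ close enough to $2$. The last assertion follows from \eqref{e40} and Theorem 6(i), (iii) in \cite{vdBM}.
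\end{proof}

\end{document}
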